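\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VMO}{\mathrm{VMO}}

\begin{document}
\title[Toeplitz operators and orthogonal polynomials]{Sharp forms of some theorems on Toeplitz operators and orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen theorems of Deift and \"Ostensson. First, their estimate for the inverses of truncated Toeplitz operators, a minimum of two tails, is improved to a product of two tails. The new bound holds for continuous symbols and is optimal. Second, their cubic estimate for the Born approximation is extended from Beurling algebras to several scale-invariant classes, and a converse is proved. As a consequence, for every $0<p<\infty$, the Hankel matrix of the Verblunsky coefficients is in the Schatten class $\II_p$ if and only if the measure is absolutely continuous and the logarithm of its weight is in the Besov class $B^{1/p}_p$. The case $p=2$ is the theorem of Golinskii--Ibragimov. For compact operators we show that both implications fail.
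\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction.}

A probability measure $d\mu$ with infinite support on the unit circle $\Gamma$ is determined by its Verblunsky coefficients $\alpha_n=-\overline{\Phi_{n+1}(0)}$, where $\Phi_n$ are the monic orthogonal polynomials (see \cite{Sim1}). Computing $\Phi_n$ amounts to inverting a finite Toeplitz matrix. Deift and \"Ostensson \cite{DO} used Riemann--Hilbert methods to estimate these inverses and to compare $\alpha_n$ with the Fourier coefficients of a reflection coefficient. Our aim is to find the true size of the errors and the classes in which such comparisons hold.

We write $f_k$ for the Fourier coefficients of $f$. The projections onto the frequencies $k\ge0$, $k<0$ and $0\le k\le n$ are $P_+$, $P_-$ and $P_n$. A sequence $(f_n)_{n\ge0}$ is identified with its power series, $(Lf)_n=f_{n+1}$ is the backward shift, and
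\[
\HH_n(f)=(f_{n+i+j})_{i,j\ge0},\qquad \HH(f)=\HH_0(f)
\]
are Hankel matrices acting in $l^2(\mathbb Z_+)$. For a Beurling weight $\nu$ (even, submultiplicative, $\nu\ge1$), $W_\nu$ is the algebra with norm $\|f\|_\nu=\sum\nu_k|f_k|$. The choice $\nu\equiv1$ gives the Wiener algebra $W$.

Let $\varphi$ be continuous and non-vanishing on $\Gamma$, with winding number zero. Then $T=(\varphi_{j-k})_{j,k\ge0}$ is invertible, and the truncations $T_n=(\varphi_{j-k})_{0\le j,k\le n}$ have uniformly bounded inverses for $n\ge n_0$ (see \cite[Ch.~1--2]{BS}). Put $E_n=P_nT^{-1}P_n-T_n^{-1}$. For $\varphi\in W$, Theorem 0.1 of \cite{DO}, which goes back to Widom, bounds $|(E_n)_{jk}|$ by the \emph{smaller} of two $l^1$ tails of the Wiener--Hopf factors $\varphi_\pm$ and their reciprocals, starting at $n+1-j$ and $n+1-k$. For increasing Beurling weights the resulting bound is $c\min\{\nu_{n+1-j}^{-1},\nu_{n+1-k}^{-1}\}$.

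Set $\psi=1/\varphi$, $\widetilde\psi(z)=\psi(1/z)$ and
\[
h_m^+=\|\HH_m(\psi)\|,\qquad h_m^-=\|\HH_m(\widetilde\psi)\|,\qquad t_m^\pm=\Big(\sum_{l\ge m}|\psi_{\pm l}|^2\Big)^{1/2}.
\]
Thus $t_m^\pm\le h_m^\pm\le\sum_{l\ge m}|\psi_{\pm l}|$. Our first result is as follows.

\begin{theorem}\label{toeplitz}
Let $\varphi$ be continuous and non-vanishing on $\Gamma$, with winding number zero. For $n\ge n_0$ and $0\le j,k\le n$,
\begin{equation}\label{block}
\|P_jE_nP_k\|\le c(\varphi)\,h^-_{n+1-j}\,h^+_{n+1-k}.
\end{equation}
If $\varphi\in W$, then also
\begin{equation}\label{entry}
|(E_n)_{jk}|\le c(\varphi)\,t^-_{n+1-j}\,t^+_{n+1-k}.
\end{equation}
Both bounds are sharp for every positive symbol: if $\varphi>0$, $m\ge1$ is fixed and $k=n+1-m$, then
\begin{equation}\label{lower}
\liminf_{n\to\infty}\|P_kE_nP_k\|\ge h_m^-h_m^+\min\varphi,\qquad
\liminf_{n\to\infty}(E_n)_{kk}\ge t_m^-t_m^+\min\varphi.
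\end{equation}
\end{theorem}

\noindent\textit{Remarks.} 1. Since $t_m^\pm\le\|\varphi_\mp^{-1}\|_W\sum_{l\ge m}|(\varphi_\pm^{-1})_{\pm l}|$, the minimum in \cite{DO} may be replaced by the product. In particular, if $1/\varphi\in W_\nu$ and $\nu$ increases on $\mathbb Z_+$, then
\begin{equation}\label{weighted}
|(E_n)_{jk}|\le c\,\nu_{n+1-j}^{-1}\,\nu_{n+1-k}^{-1}.
\end{equation}
For fixed $j,k$ this squares the earlier rate. Example 1 below shows that \eqref{weighted} is attained at every entry.

\noindent 2. Inequality \eqref{block} controls a whole block, with no smoothness assumption. By Jackson's theorem, $h_m^\pm$ is bounded by a multiple of the modulus of continuity of $\varphi$ at $1/m$.

\noindent 3. The proof is short and rests on Kozak's formula (see \cite{BS}). Series expansions of $T_n^{-1}$ for positive symbols were obtained by Inoue \cite{In}.

\smallskip
Most of our work concerns the Born approximation. Let $w=e^g$ with $g\in\VMO$, possibly complex. The monic polynomial $\Phi_n$ of degree $n$ is defined by $(w\Phi_n)_k=0$ for $0\le k<n$. It is unchanged when $w$ is multiplied by a constant, so we normalize $g_0=0$ and put
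\[
w_\pm=e^{P_\pm g},\qquad r=w_-/w_+,\qquad \beta_n=r_n,\qquad \gamma_n=(1/r)_{-n}\qquad(n\ge0).
\]
If $w>0$ has Szeg\H{o} function $D$, then $r=\overline D/D$ and $\gamma_n=\overline{\beta_n}$. For a probability measure we also write $S(z)=-\sum_{n\ge1}\alpha_{n-1}z^n$.

The letter $X$ will stand for any one of the following sequence spaces.
\begin{itemize}
\item $\BB^p$, $0<p<\infty$: the matrix $\HH(f)$ is in the Schatten class $\II_p$, and $\|f\|=\|\HH(f)\|_{\II_p}$.
\item $\WW^p$, $1\le p<\infty$: here $\|f\|^p=\sum(1+n)^{p-1}|f_n|^p<\infty$.
\item $\FF$: the matrix $(|f_{i+j}|)$ is compact, and $\|f\|$ is its operator norm.
\end{itemize}
Thus $\FF$ is the largest class, defined by the size of the coefficients alone, whose Hankel matrices are all compact. Let $X_\nu=\{f:(\nu_nf_n)\in X\}$, with the induced norm. For $X=\BB^p$ we call $\nu$ \emph{admissible} if $\nu_n=(1+n)^\sigma$ with $\sigma\ge0$, and then we write $X_\nu=\BB^p_\sigma$. For the other spaces, $\nu$ is admissible if $1\le\nu_n\le\nu_{n+1}\le C\nu_n$.

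\begin{theorem}\label{born}
Let $w=e^g$ with $g\in\VMO$, let $\nu$ be admissible, and suppose that $\beta,\gamma\in X_\nu$. Then $\Phi_n$ exists and is unique for large $n$, and, disregarding finitely many terms,
\[
(\Phi_n(0)-\gamma_n)_n\in X_{\nu^3}.
\]
If $X_\nu=\BB^p_\sigma$, this sequence even lies in $\BB^q_{3\sigma}$ whenever
\begin{equation}\label{range}
\frac1p<\frac1q<\min\Big\{\frac3p,\ \frac1p+\frac23\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{baxter}
Let $d\mu$ be a probability measure on $\Gamma$ with infinite support, and let $\nu$ be admissible. Then
\[
S\in X_\nu\iff d\mu=w\,\frac{|dz|}{2\pi},\quad \log w\in\VMO,\quad \beta\in X_\nu .
\]
\end{theorem}

Write $B^s_p=B^s_{pp}(\Gamma)$ for the Besov classes. In these classes $\beta$ can be eliminated from the statement.

\begin{corollary}\label{schatten}
For $d\mu$ as above and $0<p<\infty$,
\begin{equation}\label{GI}
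(\alpha_{i+j})_{i,j\ge0}\in\II_p\iff d\mu=w\,\frac{|dz|}{2\pi}\ \text{ and }\ \log w\in B^{1/p}_p .
\end{equation}
For $1\le p\le\infty$ and $s>1/p$, one has $S\in B^s_p$ if and only if $d\mu=w\,\frac{|dz|}{2\pi}$ and $\log w\in B^s_p$.
\end{corollary}

The second statement covers the H\"older--Zygmund classes of every order $s>0$. It is false for $s<1/p$: the average of normalized Lebesgue measure and the unit mass at $1$ has $\alpha_n=1/(n+2)$. The endpoint $p=\infty$ of \eqref{GI} would say that $(\alpha_{i+j})$ is compact exactly when $d\mu$ is absolutely continuous with $\log w\in\VMO$. This fails in both directions.

\begin{theorem}\label{endpoint}
{\rm(a)} There is a continuous, strictly positive weight for which $(\alpha_{i+j})$ is unbounded.

{\rm(b)} There is a measure for which $S$ is continuous on the closed disc, so that $(\alpha_{i+j})$ is compact, but whose absolutely continuous part has $\log w\notin\VMO$.
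\end{theorem}

The case $X=\WW^1$ of Theorem \ref{born} contains \cite[Theorem 5.3]{DO}. For analytic weights the higher terms of the Born approximation were studied by Simon \cite{Sim2} and by Mart\'{\i}nez-Finkelshtein, McLaughlin and Saff \cite{MMS}. Versions of Theorem \ref{baxter} are known in the two classical cases. For Baxter's case $X=\WW^1$ see Geronimo and Mart\'{\i}nez-Finkelshtein \cite{GM}. For the Golinskii--Ibragimov case $X=\WW^2=\BB^2$ see Golinskii, Kheifets, Peherstorfer and Yuditskii \cite{GKPY}, and Kasahara and Bingham \cite{KB}. Recent work on Baxter's theorem \cite{Mn,AMO} treats its $SU(2)$ analogue. We know of no earlier treatment of the spaces $\BB^p$ ($p\ne2$), $\WW^p$ ($p\ne1,2$) and $\FF$, or of the endpoint.

The gain \eqref{range} is present even without a weight. For instance, $\log w\in H^{1/2}$ real implies that $\HH(S-\beta)$ is of trace class. We show that the exponent in $\nu^3$ cannot be increased and that, for $p>3$, no $q<p/3$ is allowed. We do not settle the case $q=p/3$, or the best range of $q$ when $p\le3$.

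Section \ref{prelim} lists the results that we quote. Theorem \ref{toeplitz} is proved in Section \ref{trunc}, Theorem \ref{born} in Sections \ref{series} and \ref{estimates}, and Theorem \ref{baxter} with its corollary in Section \ref{converse}. Section \ref{examples} gives the examples of sharpness, and Section \ref{compact} proves Theorem \ref{endpoint}.

\section{Hankel matrices and Besov classes.}\label{prelim}

Let $\CC$ denote harmonic conjugation. It preserves $\VMO$ and the Besov classes, and $e^{|g|}\in L^1$ for all $g\in\VMO$. We use the following published results.

\smallskip
(A) $\HH(f)$ is compact if and only if $P_+f\in\VMO$. By theorems of Peller and Semmes, $\BB^p_\sigma$ is the analytic part of $B_p^{1/p+\sigma}$ for $0<p<\infty$ \cite[Ch.~1 and 6]{Pe}.

(B) (Peller, Khrushchev \cite[Ch.~7 and 9]{Pe}.) Let $B=B_p^{1/p}$ with $0<p<\infty$, or $B=B^s_p$ with $1\le p\le\infty$ and $s>1/p$. For real $g\in\VMO$, $P_+e^{ig}\in B$ if and only if $g\in B$.

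(C) (Helson, Sarason; see \cite[Ch.~9]{Pe}.) If $h\in H^2$ is outer and $\HH(h/\overline h)$ is compact, then $|h|^2=|V|^2e^g$ with $V$ a polynomial and $g\in\VMO$ real.

(D) For $\lambda=|\lambda|e^{i\theta}$ in the unit disc $\mathbb D$, put $y=y(\lambda)=1-|\lambda|^2$ and $d\tau=y^{-2}d\theta\,dy$. The \emph{atoms} $(y^{1+\sigma}\lambda^n)_{n\ge0}$, $\lambda\in\mathbb D$, form a bounded set in $\BB^p_\sigma$. There is a hyperbolically separated set $Z\subset\mathbb D$ such that $\BB^p_\sigma$ consists exactly of the sequences
\begin{equation}\label{atoms}
f_n=\sum_{\lambda\in Z}c(\lambda)\,y(\lambda)^{1+\sigma}\lambda^n,\qquad c\in l^p(Z),
\end{equation}
and $\|f\|\asymp\inf\|c\|_p$. For $1<p<\infty$, $\|f\|$ is also comparable to $\sup|\sum f_nG_n|$, taken over polynomials $G$ with $\|y^{1+\sigma}G\|_{L^{p'}(\tau)}\le1$.

These are the Coifman--Rochberg decomposition and the duality of Bergman spaces \cite{CR}, \cite[Ch.~4]{Zhu}. To translate, note that for large $M$ the multiplier $z^n\mapsto\binom{n+M}{M}z^n$ maps $\BB^p_\sigma$ onto the Bergman space with weight $y^{(M-\sigma)p-2}$, and maps $(1-\lambda z)^{-1}$ to $(1-\lambda z)^{-M-1}$.

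(E) (C.~Fefferman; see \cite{SS,Bo}.) For non-negative sequences,
\[
\|\HH(f)\|\asymp f_0+\sup_{N\ge1}\bigg(\sum_{j\ge1}\Big(\sum_{jN\le n<(j+1)N}f_n\Big)^2\bigg)^{1/2}.
\]

Each space $X_\nu$ is complete. The quantity $[f]=\|f\|^\kappa$ is subadditive on it, where $\kappa=\min(1,p)$ for $X=\BB^p$ and $\kappa=1$ otherwise. The norms are lower semicontinuous under coefficientwise convergence. The inclusions $X_{\nu^3}\subset X_\nu\subset X$ are continuous, and $f\in X_\nu$ if and only if $Lf\in X_\nu$.

\begin{lemma}\label{spaces}
If $f\in X_\nu$, then $\|L^nf\|_{X_\nu}\to0$. Moreover $\HH(f)$ is compact, and $\|\HH(f)\|\le C\|f\|_X$.
\end{lemma}

\begin{proof}
In \eqref{atoms} the operator $L^n$ multiplies $c(\lambda)$ by $\lambda^n$, which gives the first claim for $\BB^p_\sigma$. For the other spaces use $\nu_k|f_{k+n}|\le\nu_{k+n}|f_{k+n}|$, together with $\|\HH_n(f)\|\to0$ for compact $\HH(f)$.

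The remaining claims need proof only for $\WW^p$. By H\"older's inequality the $j$th block sum of $|f|$ in (E) is at most $j^{1/p-1}x_j$, where $\|x\|_p\le\|f\|_{\WW^p}$. Now use $x\in l^2$ if $p\le2$, and $(j^{1/p-1})\in l^2$ if $p>2$. Compactness follows by truncating $f$.
\end{proof}

\section{Inverses of truncated Toeplitz operators.}\label{trunc}

\begin{proof}[Proof of Theorem \ref{toeplitz}]
Let $Q_n=P_+-P_n$. Block inversion gives Kozak's formula
\begin{equation}\label{kozak}
E_n=(P_nT^{-1}Q_n)\,G_n\,(Q_nT^{-1}P_n),
\end{equation}
where, on the range of $Q_n$,
\[
G_n=(Q_nT^{-1}Q_n)^{-1}=Q_nTQ_n-Q_nT\,T_n^{-1}P_nTQ_n .
\]
The last expression shows that $\sup_{n\ge n_0}\|G_n\|<\infty$.

Let $x$ be a polynomial of degree at most $k$, and put $u=\varphi\,T^{-1}x$. Then $P_+u=x$, so $u$ has no frequencies above $k$. Since $T^{-1}x=\psi u$,
\begin{equation}\label{column}
(T^{-1}x)_{n+1+i}=\sum_{l\ge0}\psi_{n+1-k+i+l}\,u_{k-l},\qquad i\ge0.
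\end{equation}
Hence $\|Q_nT^{-1}P_k\|\le\|\varphi\|_\infty\|T^{-1}\|\,h^+_{n+1-k}$.

If $\varphi\in W$ and $x=z^k$, then $u=\varphi_-P_+(\varphi_-^{-1}z^k)$ is bounded in $W$ uniformly in $k$. Minkowski's inequality in \eqref{column} then gives $\|Q_nT^{-1}z^k\|\le c\,t^+_{n+1-k}$. Transposition replaces $\psi$ by $\widetilde\psi$ and gives the corresponding bounds for the first factor in \eqref{kozak}. This proves \eqref{block} and \eqref{entry}.

If $\varphi>0$, then $h_m^+=h_m^-$, $t_m^+=t_m^-$ and $G_n\ge\min\varphi$. Therefore
\[
P_kE_nP_k\ge(\min\varphi)\,(Q_nT^{-1}P_k)^*(Q_nT^{-1}P_k).
\]
The operator $T^{-1}$ differs from the Toeplitz operator with symbol $\psi$ by a compact operator. So, with $k=n+1-m$, its entry in position $(n+1+i,k-l)$ tends to $\psi_{m+i+l}$ as $n\to\infty$. Lower semicontinuity of the norms gives \eqref{lower}.
\end{proof}

\section{The Born series.}\label{series}

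For odd $m\ge3$ and sequences $f^1,\dots,f^m$ with bounded Hankel matrices, let $M_m(f^1,\dots,f^m)_n$ be the $(0,0)$ entry of $\HH_n(f^1)\HH_{n+1}(f^2)\cdots\HH_{n+1}(f^m)$. As an iterated sum it equals
\begin{equation}\label{Mm}
\sum_{l_1,\dots,l_{m-1}\ge0}f^1_{n+l_1}\,f^2_{n+1+l_1+l_2}\cdots f^{m-1}_{n+1+l_{m-2}+l_{m-1}}\,f^m_{n+1+l_{m-1}} .
\end{equation}
Note that $LM_m(f^1,\dots,f^m)=M_m(Lf^1,\dots,Lf^m)$.

The next lemma is the Neumann series of the Geronimo--Case equation used in \cite[Section 5]{DO}; for positive weights see also \cite{BIK}. We include a proof that covers unbounded complex weights.

\begin{lemma}\label{neumann}
Let $w=e^g$ with $g\in\VMO$, and let $n\ge1$. If $\HH_{n+1}(\beta)$ and $\HH_{n+1}(\gamma)$ have norm less than $1$, then $\Phi_n$ exists, is unique, and
\[
\Phi_n(0)=\gamma_n+\sum_{m=3,5,\dots}M_m(\gamma,\beta,\gamma,\dots,\beta,\gamma)_n .
\]
\end{lemma}

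\begin{proof}
The functions $w_+^{\pm1}$ and $\overline{w_-}^{\,\pm1}$ lie in $H^p$ for all $p<\infty$ and have mean $1$. Suppose that $\Phi=cz^n+\cdots$ is a polynomial with $(w\Phi)_k=0$ for $0\le k<n$. Then $w\Phi=w_-v+z^nw_+u$, where $u=\sum_{i\ge0}u_iz^i$ and $v=\sum_{j\ge0}v_jz^{-1-j}$ are in $L^2$. Thus
\[
w_-\Phi=rv+z^nu,\qquad w_+\Phi=v+z^nr^{-1}u .
\]
Compare the frequencies $\ge n$ in the first identity and the frequencies $\le0$ in the second. With $e_0=(1,0,0,\dots)$ this gives
\[
u=ce_0-\HH_{n+1}(\beta)v,\qquad v=-\HH_{n+1}(\gamma)u,\qquad \Phi(0)=\sum_i\gamma_{n+i}u_i .
\]
Hence $u=c\,(1-\HH_{n+1}(\beta)\HH_{n+1}(\gamma))^{-1}e_0$. If $c=0$ then $\Phi=0$, so the linear system for $\Phi_n$ is non-singular. Taking $c=1$ gives the formula.
\end{proof}

\section{Estimates of the higher order terms.}\label{estimates}

\begin{proposition}\label{key}
Let $\nu$ be admissible. There is a constant $C$ such that, for all odd $m\ge3$,
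\[
\|M_m(f^1,\dots,f^m)\|_{X_{\nu^3}}\le C^m\prod_{i=1}^m\|f^i\|_{X_\nu}.
\]
If $X_\nu=\BB^p_\sigma$ and $q$ satisfies \eqref{range}, the same holds with the norm of $\BB^q_{3\sigma}$ on the left.
\end{proposition}

Throughout this section, constants are independent of $m$. We begin with $X=\BB^p$, where it suffices to prove the second statement, since $\II_q\subset\II_p$. Put
\[
\varkappa=\min(1,q),\qquad \frac1{q'}=\frac1\varkappa-\frac1q,\qquad d=\frac{1/q-1/p}{m-1},
\]
\[
\frac1a=md+\frac1{q'},\qquad \eta=1-\frac1a .
\]
Thus $q'=\infty$ when $q\le1$. By \eqref{range}, $0<d<1/p$. The number $\eta$ increases with $m$. For $m=3$ it equals $\frac12(\frac3p-\frac1q)$ if $q>1$, and $1-\frac32(\frac1q-\frac1p)$ if $q\le1$. Hence \eqref{range} gives $\eta\ge\eta_0>0$ for all $m$.

We shall apply the following form of Young's inequality twice, once to angles and once to scales.

\begin{lemma}\label{young}
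Let $\mathbb G$ be $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$, and let $\ell(x)=\sum n_ix_i$ with integers $n_i$ of sum $1$. For non-negative functions on $\mathbb G$,
\[
\Big\|\,g(\ell(x))\prod_{i=1}^mu_i(x_i)\prod_{i=1}^{m-1}v_i(x_i-x_{i+1})\Big\|_{L^\varkappa(\mathbb G^m)}\le\|g\|_{q'}\prod\|u_i\|_p\prod\|v_i\|_a .
\]
\end{lemma}

\begin{proof}
Normalize all norms on the right to be $1$, and let $V=\prod v_i(x_i-x_{i+1})^a$. The function on the left is
\[
\Big(\prod_iu_i^p\Big)^{1/p-d}\cdot\prod_i(u_i^pV)^d\cdot(g^{q'}V)^{1/q'},
\]
where for $q'=\infty$ the last factor is read as $g\le1$. The differences $x_i-x_{i+1}$, together with any one $x_i$ or with $\ell(x)$, are measure-preserving coordinates. So each expression in parentheses has integral $1$. The exponents add up to $1/\varkappa$, and H\"older's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $X=\BB^p$]
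By lower semicontinuity we may assume that each $f^i$ is a finite sum \eqref{atoms}, with coefficients $c_i$. It suffices to bound the norm by $C^m\prod\|c_i\|_p$. Write $y_i=y(\lambda_i)$, $y_*=\max y_i$ and $\Lambda=\lambda_1\cdots\lambda_m$, so that $y(\Lambda)\ge y_*$. Summing the geometric series in \eqref{Mm} gives
\begin{equation}\label{poles}
M_m(f^1,\dots,f^m)_n=\sum_{Z^m}\frac{\lambda_2\cdots\lambda_m\prod_{i}c_i(\lambda_i)\,y_i^{1+\sigma}}{\prod_{i<m}(1-\lambda_i\lambda_{i+1})}\ \Lambda^n .
\end{equation}
This multiplication of poles is the mechanism found by Simon \cite{Sim2} for meromorphic Szeg\H{o} functions. Here the poles accumulate at $\Gamma$.

\smallskip
\textit{Step 1: reduction to an integral.} If $q>1$, pair \eqref{poles} with a polynomial $G$ satisfying $\|y^{1+3\sigma}G\|_{L^{q'}(\tau)}\le1$, as in (D). This replaces $\Lambda^n$ by $G(\Lambda)$, and we put $g=|G(\Lambda)|$. If $q\le1$, use the subadditivity of $\|\cdot\|^q$ and the bound $\|(\Lambda^n)\|_{\BB^q_{3\sigma}}\le Cy_*^{-1-3\sigma}$ from (D), and put $g=y_*^{-1-3\sigma}$. In both cases we must estimate the $l^\varkappa(Z^m)$ norm of
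\[
F=g\prod_{i}|c_i(\lambda_i)|\,y_i^{1+\sigma}\prod_{i<m}|1-\lambda_i\lambda_{i+1}|^{-1}.
\]
For small $\epsilon$ the discs with centres $\lambda\in Z$ and radii $\epsilon y(\lambda)$ are disjoint, and have $\tau$-measure comparable to $1$. Extend $c_i$ to be constant on each disc and zero elsewhere. On a product of such discs, $y_i$ and $|1-\lambda_i\lambda_{i+1}|$ vary by bounded factors. Also, $|G(\Lambda)|$ at the centre is at most its mean, because $G(\Lambda)$ is analytic in each $\lambda_i$. Therefore
\[
\|F\|_{l^\varkappa(Z^m)}\le C^m\|F\|_{L^\varkappa(\tau^m)},\qquad \|c_i\|_{L^p(\tau)}\le C\|c_i\|_p .
\]

\textit{Step 2: the angles.} Fix the $y_i$ and put $x_i=(-1)^{i-1}\arg\lambda_i$. Then $|1-\lambda_i\lambda_{i+1}|^{-1}$ is a function of $x_i-x_{i+1}$. Since $\eta\ge\eta_0$, its $L^a$ norm is at most $C\max(y_i,y_{i+1})^{-\eta}$.

The function $g$ depends only on $\arg\Lambda=x_1-x_2+\dots+x_m$, a form whose coefficients have sum $1$. Moreover
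\[
\|g\|_{L^{q'}(d\theta)}\le y_*^{-1-3\sigma+1/q'}\,\omega(y_*),\qquad \|\omega\|_{L^{q'}(dy/y)}\le1 .
\]
For $q\le1$ take $\omega=1$. For $q>1$ take $\omega(y)=y^{1+3\sigma-1/q'}\|G(\sqrt{1-y}\,e^{i\theta})\|_{L^{q'}(d\theta)}$, and use that the integral means of $G$ increase with the radius.

Finally, write the $L^p(d\theta)$ norm of $c_i$ at level $y$ as $y^{1/p}u_i(y)$, so that $\|u_i\|_{L^p(dy/y)}=\|c_i\|_{L^p(\tau)}$. We have $1+1/p-1/\varkappa=\eta+d$ and $1-1/q'=\eta+md$. Lemma \ref{young} on the circle therefore gives
\[
\|F\|_{L^\varkappa(\tau^m)}\le C^m\Big\|K\,\omega(y_*)\prod u_i(y_i)\Big\|_{L^\varkappa(\prod dy_i/y_i)},
\]
where
\[
K=y_*^{-\eta-md-3\sigma}\prod_{i}y_i^{\eta+d+\sigma}\prod_{i<m}\max(y_i,y_{i+1})^{-\eta}.
\]

\textit{Step 3: the scales.} As $y_i\le y_*\le1$ and $m\ge3$, we have $\prod y_i^{d+\sigma}\le y_*^{md+3\sigma}$. With $s_i=\log y_i$ it follows that
\[
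K\le\Big(\frac{\sqrt{y_1y_m}}{y_*}\Big)^\eta\prod_{i<m}\Big(\frac{\sqrt{y_iy_{i+1}}}{\max(y_i,y_{i+1})}\Big)^\eta\le\prod_{i<m}e^{-\eta_0|s_i-s_{i+1}|/2}.
\]
Use $\omega(y_*)\le\sum_i\omega(y_i)$, and apply Lemma \ref{young} on $\mathbb R$, with $\ell(s)=s_i$, to each of the $m$ terms. We obtain $\|F\|_{L^\varkappa(\tau^m)}\le m^{1/\varkappa}C^m\prod\|c_i\|_p$, as required.
\end{proof}

In the remaining cases we may take $f^i\ge0$. All indices in \eqref{Mm} are at least $n$, so $\nu^3M_m(f^1,\dots,f^m)\le M_m(\nu f^1,\dots,\nu f^m)$. Hence we may also take $\nu\equiv1$. The alternating sum of the $m$ indices in \eqref{Mm} is $n$. Consequently the map from $(n,l_1,\dots,l_{m-1})$ to these indices is \emph{injective}.

\begin{proof}[Proof for $X=\WW^p$]
Injectivity gives the case $p=1$, with $C=1$. Next let $h_n=1/(n+1)$, fix $n$, and put $x_l=l+(n+1)/2$. Then
\[
h_{n+1+l+l'}\le h_{n+l+l'}=\frac1{x_l+x_{l'}},\qquad \sum_{l'\ge0}\frac{x_{l'}^{-1/2}}{x_l+x_{l'}}\le Cx_l^{-1/2}.
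\]
Bound the last factor in \eqref{Mm} by $(x_0x_{l_{m-1}})^{-1/2}$, and sum over $l_{m-1},\dots,l_1$ in turn. This gives $M_m(h,\dots,h)\le C^mh$.

For $p>1$ write $f^i=(g^i)^{1/p}h^{1-1/p}$, so that $\|g^i\|_1=\|f^i\|_{\WW^p}^p$. By H\"older's inequality,
\[
M_m(f^1,\dots,f^m)^p\le M_m(g^1,\dots,g^m)\,(C^mh)^{p-1}.
\]
The case $p=1$ now completes the proof.
\end{proof}

\begin{proof}[Proof for $X=\FF$]
Let $\pi_n$ be the $(0,0)$ entry of
\[
\HH_n(f^m)\cdots\HH_n(f^1)\,\HH_n(f^1)\cdots\HH_n(f^m).
\]
Group the factors in consecutive pairs. As $m$ is odd, the middle pair is $\HH_n(f^1)^2$. Apply to each pair the identity
\[
\HH_n(f)\HH_n(g)=\HH_{n+1}(f)\HH_{n+1}(g)+(L^nf)(L^ng)^T .
\]
All entries are non-negative, so we may discard the rank one terms except the middle one. This gives $\pi_n\ge\pi_{n+1}+M_m(f^1,\dots,f^m)_n^2$. Summing over $n$,
\begin{equation}\label{l2}
\|M_m(f^1,\dots,f^m)\|_{l^2}\le\pi_0^{1/2}\le\prod\|\HH(f^i)\| .
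\end{equation}

Now fix $N\ge1$. Let $R^i_k=\sum_{kN\le n<(k+1)N}f^i_n$ for $k\ge1$, and $R^i_k=0$ for $k\le0$. Put $F^i_k=R^i_{k-1}+R^i_k+R^i_{k+1}+R^i_{k+2}$. Block sums of $R^i$ are block sums of $f^i$, so (E) gives $\|\HH(R^i)\|\le C\|\HH(f^i)\|$. Shifting a sequence one step in either direction at most doubles its Hankel norm. Hence $\|\HH(F^i)\|\le C\|\HH(f^i)\|$.

Split the range of each $l_i$ in \eqref{Mm} into blocks of length $N$, and use injectivity on each product of blocks. For $j\ge1$ we find
\[
\sum_{jN\le n<(j+1)N}M_m(f^1,\dots,f^m)_n\le M_m(F^1,\dots,F^m)_j .
\]
By \eqref{l2}, applied to the $F^i$, the right side has $l^2$ norm at most $C^m\prod\|f^i\|_\FF$, uniformly in $N$. The term $n=0$ is controlled by \eqref{l2}, so (E) gives the norm estimate. Compactness follows because $M_m$ commutes with $L$ and $\|L^nf^i\|_\FF\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{born}]
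By Lemma \ref{spaces}, the norms of $L^N\beta$ and $L^N\gamma$ in $X_\nu$ are as small as we please for large $N$. Lemma \ref{neumann} then applies to all $n\ge N$, and gives
\[
(\Phi_{N+n}(0)-\gamma_{N+n})_{n\ge0}=\sum_{m=3,5,\dots}M_m(L^N\gamma,L^N\beta,\dots,L^N\gamma).
\]
By Proposition \ref{key} this series converges geometrically in $X_{\nu^3}$, respectively in $\BB^q_{3\sigma}$.
\end{proof}

\section{Theorems of Baxter and Golinskii--Ibragimov type.}\label{converse}

Write $\bar f=(\overline{f_n})$ and $\NN(f)=\sum_{m=3,5,\dots}M_m(f,\bar f,f,\dots,f)$. For a positive weight with $\log w\in\VMO$, Lemma \ref{neumann} says that
\begin{equation}\label{fixed}
L^nS=L^n\beta+\NN(L^n\beta)\qquad\text{if } n\ge1,\ \|\HH_n(\beta)\|<1 .
\end{equation}
By Proposition \ref{key} and multilinearity, each space $X_\nu$ has a \emph{small ball} $[f]\le\delta$ on which
\[
\|\HH(f)\|\le\tfrac12,\qquad [\NN(f)-\NN(g)]\le\tfrac12[f-g].
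\]
On this ball $f\mapsto f+\NN(f)$ is injective, and $[f]\le2[f+\NN(f)]$. By the contraction principle its image contains the ball of radius $\delta/2$.

We need some standard facts from \cite[Ch.~1--3]{Sim1}. Let $\phi_n$ be the orthonormal polynomials, $\phi_n^*$ their reversals, and $\rho_n=(1-|\alpha_n|^2)^{1/2}$. Then
\begin{equation}\label{rec}
\rho_n\phi_{n+1}=z\phi_n-\overline{\alpha_n}\phi_n^*,\qquad \rho_n\phi^*_{n+1}=\phi_n^*-\alpha_nz\phi_n .
\end{equation}
The polynomial $\phi_n^*$ has no zeros in $\overline{\mathbb D}$, and $|\phi_n^*|^{-2}\frac{|dz|}{2\pi}\to d\mu$ weakly. If $\alpha\in l^2$, the absolutely continuous part of $d\mu$ has a Szeg\H{o} function $D\in H^2$, with $\|\phi_n^*D\|_{H^2}\le1$ and $\phi_n^*(0)D(0)=\prod_{j\ge n}\rho_j$. Hence
\begin{equation}\label{szego}
\|\phi_n^*D-1\|_{H^2}^2\le2-2\prod_{j\ge n}\rho_j .
\end{equation}
In that case the Carath\'eodory function of $d\mu$ is $D/D^-$, where $D^-$ is the Szeg\H{o} function belonging to the coefficients $-\alpha_n$.

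\begin{proof}[Proof of Theorem \ref{baxter}]
The implication $\Leftarrow$ is contained in Theorem \ref{born}. Suppose that $S\in X_\nu$; in particular $S\in X\subset l^2$. In Steps 1--3, $[\,\cdot\,]$ and $\delta$ refer to the unweighted space $X$.

\smallskip
\textit{Step 1: an a priori bound.} For $0\le t\le1$, let a superscript $t$ refer to the measure with $S^t(z)=S(tz)$. Let $t_0<1$ and $1<R<1/t_0$. By \eqref{rec}, $|\phi_n^{t}|$ is bounded above and below on $\Gamma$, uniformly in $n$ and $t\le t_0$. Hence $|\phi_n^t|\le CR^n$ for $|z|\le R$, and $\phi_n^{t*}$ converges uniformly for $|z|\le R$, $t\le t_0$. So for $t<1$ the measure has a positive analytic weight, and $r^t$ depends continuously on $t$ in $C^\infty(\Gamma)$. In particular $t\mapsto\beta^t$ is continuous from $[0,1)$ to $X$.

Let $n\ge1$ satisfy $[L^nS]<\delta/2$; by Lemma \ref{spaces} all large $n$ do. The matrix $\HH_n(S^t)$ arises from $\HH_n(S)$ by multiplication with diagonal contractions, so $[L^nS^t]\le[L^nS]$. By \eqref{fixed}, the inequality $[L^n\beta^t]\le\delta$ implies the stronger one
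\begin{equation}\label{apriori}
[L^n\beta^t]\le2[L^nS]<\delta .
\end{equation}
As $L^n\beta^0=0$, continuity gives \eqref{apriori} for all $t<1$.

\smallskip
\textit{Step 2: the limit $t\to1$.} By \eqref{szego}, $\phi_n^{t*}D^t\to1$ in $H^2$ as $n\to\infty$, uniformly in $t\in[0,1]$. For fixed $n$, $\phi_n^{t*}\to\phi_n^*$ uniformly on $\overline{\mathbb D}$ as $t\to1$. It follows that $D^t\to D$ pointwise in $\mathbb D$, and that $r^t\to r=\overline D/D$ in measure. Since $|r^t|=1$, we get $\beta^t\to\beta$ coefficientwise. Thus \eqref{apriori} holds for $t=1$ as well. Its right side $2[L^nS]$ tends to $0$ with $n\to\infty$, so $\beta\in X$ and $\HH(\beta)$ is compact.

\smallskip
\textit{Step 3: regularity of the measure.} We claim that $1/D\in H^2$. Suppose first that $[LS]<\delta/2$, and let $u=1/D^t$ with $t<1$. On $\Gamma$ we have $u=r^t\overline u$, that is, $u_k=\sum_i\beta^t_{k+i}\overline{u_i}$. By \eqref{apriori}, $\|\HH_1(\beta^t)\|\le\frac12$. Therefore
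\[
\|u\|_{H^2}^2\le|u_0|^2+\tfrac14\|u\|_{H^2}^2,\qquad |u_0|\le\prod\rho_j^{-1},
\]
and the claim follows as $t\to1$.

In general, for large $N$ this special case applies to the Szeg\H{o} functions $D_N^\pm$ of the sequences $(\pm\alpha_{N+j})_{j\ge0}$. Expand the vector $(\phi_N,\phi_N^*)$ in the basis $(1,1)$, $(1,-1)$, continue the recursion \eqref{rec}, and pass to the limit in $\mathbb D$. The result is
\[
\frac1D=\frac{\phi_N^*+\phi_N}{2D_N^+}+\frac{\phi_N^*-\phi_N}{2D_N^-}\in H^2 .
\]
The same argument applied to $-\alpha$ gives $1/D^-\in H^2$. So the Carath\'eodory function $D/D^-$ lies in $H^1$, and $d\mu$ is absolutely continuous.

Now apply (C) to $h=1/D$, for which $h/\overline h=r$. We get $1/w=|V|^2e^g$ with $g\in\VMO$. Since $|V|^{-1}=w^{1/2}e^{g/2}$ is integrable, $V$ has no zeros on $\Gamma$. Hence $\log w\in\VMO$.

\smallskip
\textit{Step 4: the weight $\nu$.} For large $n$, the equation $f+\NN(f)=L^nS$ has a solution in $X_\nu$ whose norm tends to $0$ as $n\to\infty$. Eventually both $f$ and $L^n\beta$ lie in the small ball of $X$. By \eqref{fixed} and injectivity they coincide, so $\beta\in X_\nu$.
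\end{proof}

\begin{proof}[Proof of Corollary \ref{schatten}]
We have $r=\exp(-i\,\CC\log w)$, and all the Besov classes in question lie in $\VMO$. For $p<\infty$, combine Theorem \ref{baxter} for $\BB^p_\sigma$ with (A) and (B).

For the class $B^s_\infty$, choose a finite $p>2/s$. Its analytic part lies in $\BB^p_{s/2}$. Under either hypothesis, Theorems \ref{baxter} and \ref{born} therefore show that $d\mu$ is absolutely continuous, $\log w\in\VMO$, and $S-\beta\in\BB^p_{3s/2}\subset B^s_\infty$. Now use (B) again.
\end{proof}

\section{Examples of sharpness.}\label{examples}

\noindent\textit{Example 1 (Every entry in \eqref{weighted}).} Given $0\le j,k\le n$, put $a=n+1-k$, $b=n+1-j$ and
\[
\psi=1+\tfrac1{10}\big(\nu_a^{-1}z^a+\nu_b^{-1}z^{-b}\big).
\]
Then $\|\varphi-1\|_\nu\le\frac14$, so the constant in \eqref{weighted} is uniform over this family. Also $\|T^{-1}-1\|\le\frac13$, and hence $\|G_n-1\|\le\frac12$. By \eqref{column}, $Q_nT^{-1}z^k=\frac1{10}\nu_a^{-1}z^{n+1}$, and similarly for the transpose. Thus \eqref{kozak} gives
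\[
|(E_n)_{jk}|\ge\tfrac1{200}\,\nu_{n+1-j}^{-1}\,\nu_{n+1-k}^{-1}.
\]

For the next two examples, observe that every sufficiently small $f\in X$ equals $L\beta$ for some positive weight with $\log w\in\VMO$. Indeed, define the Verblunsky coefficients by $LS=f+\NN(f)$, and use Theorem \ref{baxter}, \eqref{apriori} with $n=t=1$, \eqref{fixed} and injectivity. If $f\ge0$, then $S_n-\beta_n\ge M_3(\beta,\beta,\beta)_n$ for $n\ge1$.

\smallskip
\noindent\textit{Example 2 (The exponent $3$).} Let $\nu_n=(1+n)^\sigma$ and $\sigma'>3\sigma$. Choose $\sigma<s<\sigma'/3$ and $\beta_n=\epsilon n^{-1-s}$ for $n\ge1$, with $\epsilon$ small. Then $\beta\in X_\nu$ for each of our spaces $X$. The terms of \eqref{Mm} with $l_1,l_2\le n$ give $S_n-\beta_n\ge cn^{-1-3s}$. By (E), the sequence $(1+n)^{\sigma'}(S_n-\beta_n)$ has an unbounded Hankel matrix, so it lies in none of the spaces $X$.

\smallskip
\noindent\textit{Example 3 (The index $p/3$).} Let $1\le q<p/3$, and choose $s$ with $1/p+\sigma<s<1/(3q)+\sigma$. For $N=4^j$ put $\beta_N=\beta_{N+1}=\epsilon N^{-s}$, and let $\beta_n=0$ for all other $n\ge1$. Then $\beta\in\BB^p_\sigma$ and $S_N-\beta_N\ge\epsilon^3N^{-3s}$. The coefficients of an element of $\BB^q_{3\sigma}$ are $O(n^{-1/q-3\sigma})$. Hence $S-\beta\notin\BB^q_{3\sigma}$.

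\section{The failure of the theorem for compact operators.}\label{compact}

For a polynomial $A$ with coefficients $|A_n|<1$ and for $z\in\Gamma$, put
\[
U_A(z)=\prod_{n}(1-|A_n|^2)^{-1/2}\begin{pmatrix}1&A_nz^n\\ \overline{A_n}z^{-n}&1\end{pmatrix}=\begin{pmatrix}a_A&b_A\\ \overline{b_A}&\overline{a_A}\end{pmatrix},
\]
with $n$ increasing from left to right. Then $|a_A|^2-|b_A|^2=1$ and $\|U_A\|=|a_A|+|b_A|$. Replacing $A$ by $\pm z^NA$ multiplies $b_A$ by $\pm z^N$ and leaves $a_A$ unchanged. By \cite[Lecture 1]{TT}, every polynomial equals $b_A$ for some such $A$, and
\begin{equation}\label{arg}
\arg a_A=-\tfrac12\,\CC\log(1+|b_A|^2).
\end{equation}
Expanding the product gives, for a polynomial $V$ and $\epsilon\to0$,
\begin{equation}\label{expand}
b_{\epsilon V}=\epsilon V+O(\epsilon^3),\qquad a_{\epsilon V}=1+\tfrac12\epsilon^2\big(|V|^2-i\,\CC|V|^2\big)+O(\epsilon^4),
\end{equation}
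with constants depending only on $\|V\|_W$.

Since $\CC$ is unbounded on $L^\infty$, a small $b_A$ can produce a large argument in \eqref{arg}. Denisov \cite{De} used this effect to disprove pointwise convergence of the nonlinear Fourier transform; see also \cite{MTT}. We use it to create or destroy the cancellation in the Rudin--Shapiro signs $\varsigma_j=\pm1$. These have $\varsigma_0=1$ and satisfy $|\sum_{j<K}\varsigma_jz^j|\le5\sqrt K$ on $\Gamma$ for all $K$ \cite{Ru}. Let $\Omega=\operatorname{diag}(-i,i)$.

\begin{lemma}\label{rotate}
For every $\eta>0$ there are polynomials $R$ and $R'$ with
\[
\|R\|_\infty<\eta,\quad \|U_R(1)-\Omega\|<\eta,\qquad \|b_{R'}\|_\infty<\eta,\quad U_{R'}(1)=\Omega .
\]
\end{lemma}

\begin{proof}
Take a smooth function $0\le u\le1$, supported in $-\pi<\theta<0$ and equal to $1$ on $[-1,-\theta_0]$. As $\theta_0\downarrow0$, both $\CC(u^2)$ and $\CC\log(1+\eta^2u^2/4)$ tend to $+\infty$ at $z=1$. Approximate $u$ in $C^1$ by a trigonometric polynomial vanishing at $1$, and multiply by a power of $z$. This gives a polynomial $V$ with $V(1)=0$ and $\|V\|_\infty<2$, for which
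\[
\Theta=(\CC|V|^2)(1)\qquad\text{and}\qquad \big(\CC\log(1+\eta^2|V|^2/4)\big)(1)
\]
are as large as we wish.

Choose $0<t\le\eta/2$ such that $\CC\log(1+t^2|V|^2)$ equals $\pi$ at $z=1$, and define $R'$ by $b_{R'}=tV$. By \eqref{arg}, $U_{R'}(1)=\Omega$.

Next let $N>\deg V$, $\epsilon=(\pi/(K\Theta))^{1/2}$ and $R=\epsilon V\sum_{j<K}\varsigma_jz^{jN}$. Then $\|R\|_\infty\le10(\pi/\Theta)^{1/2}<\eta$ for large $\Theta$. By \eqref{expand}, $U_R(1)$ is a product of $K$ matrices of the form $\operatorname{diag}(e^{-i\pi/(2K)},e^{i\pi/(2K)})+O(K^{-3/2})$. It therefore tends to $\Omega$ as $K\to\infty$ with $V$ fixed.
\end{proof}

\begin{lemma}\label{blocks}
For every $\delta>0$ there are polynomials $A$ and $A'$ with
\[
\|A\|_\infty<\delta,\quad |b_A(1)/a_A(1)|>\tfrac34,\qquad \|b_{A'}\|_\infty<\delta,\quad |A'(1)|>1/\delta .
\]
\end{lemma}

\begin{proof}
Let $\chi_j=1$ if $\varsigma_{j+1}\ne\varsigma_j$, and $\chi_j=0$ otherwise. Given polynomials $Q,R$ of degree less than $N$ and signs $s_j$, consider
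\begin{equation}\label{concat}
\sum_{0\le j<K}z^{2jN}\big(s_jQ+\chi_jz^NR\big).
\end{equation}
Conjugation by $\Omega$ changes the sign of the off-diagonal entries. So, at a point where $\|U_R-\Omega\|<\eta$, the matrix of \eqref{concat} equals
\begin{equation}\label{flipped}
\prod_{j<K}U_{\varsigma_js_jz^{2jN}Q}
\end{equation}
times a power of $\Omega$, up to an error $O(\eta)$. For $\|Q\|_W\le\frac12$, the implied constant depends only on $K$. In both constructions we take first $K$ large and then $\eta$ small.

To obtain $A$, take $Q=1/K$, $s_j=\varsigma_j$, and $R$ from Lemma \ref{rotate}. Then $\|A\|_\infty\le5K^{-1/2}+K\eta$. At $z=1$ the factors in \eqref{flipped} are all equal, and their product has $|b/a|=\tanh(K\operatorname{artanh}(1/K))\ge\tanh1>\frac34$.

To obtain $A'$, use $R'$ in place of $R$. Let $I$ be an arc around $1$ on which $\|U_{R'}-\Omega\|<\eta$. Put $\epsilon=K^{-4/5}$ and $Q=\epsilon(\frac{1+z}2)^J$, with $J$ so large that $|Q|\le\epsilon^2$ off $I$. Note that $\|Q\|_W=\epsilon$ for every $J$. Take all $s_j$ equal, with the sign chosen so that $|A'(1)|\ge K\epsilon=K^{1/5}$.

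Off $I$, \eqref{expand} gives $\|U_{A'}\|\le(1+C\epsilon^2)^K(1+2\eta)^K$. This is close to $1$, so $b_{A'}$ is small there.

On $I$, write \eqref{flipped} as $\prod_{j<K}(1+Y_j)$. Put $\Sigma_i=\sum_{j<i}Y_j$ and $\Pi_i=\prod_{j<i}(1+Y_j)$. By \eqref{expand} and the Rudin--Shapiro bound,
\[
\|Y_j\|\le C\epsilon,\qquad \|\Sigma_i\|\le C(\epsilon\sqrt K+K\epsilon^2)\le CK^{-3/10}\qquad(i\le K).
\]
The matrices $Z_i=\Pi_i(1-\Sigma_i)$ satisfy $Z_0=1$ and $Z_{i+1}-Z_i=-\Pi_iY_i\Sigma_{i+1}$. Hence $\|Z_{i+1}-Z_i\|\le CK^{-11/10}\|Z_i\|$, and $\Pi_K=1+O(K^{-1/10})$. So $b_{A'}$ is small on $I$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
With $K_N$ the Fej\'er kernel, put
\[
\ell_N(f)=\sum_n\Big(1-\frac{|n-N|}N\Big)_+f_n=\int_\Gamma f\,z^{-N}K_N\,\frac{|dz|}{2\pi}.
\]
This is the quadratic form of $\HH_1(f)$ on the unit vector $N^{-1/2}(1,\dots,1,0,\dots)$ with $N$ non-zero entries. So $\ell_N(f)$ is bounded in $N$ if $\HH(f)$ is bounded, and tends to $0$ if $\HH(f)$ is compact. Also $|\ell_N(f)|\le N\|f\|_{L^1}$.

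We take $S=\sum_{k\ge1}z^{N_k}A^{(k)}$, where $A^{(k)}$ comes from Lemma \ref{blocks} with $\delta=\delta_k\le2^{-k}$, and where $N_k>\deg A^{(k)}$ and $N_{k+1}>2N_k$. Let $a_k,b_k$ be the entries of $U_{A^{(k)}}$. Let $u_k=\phi_n^*$ for $n=N_k+\deg A^{(k)}$, and $u_0=1$. By \eqref{rec}, on $\Gamma$,
\begin{equation}\label{append}
u_k=u_{k-1}\overline{a_k}+z^{N_k}\overline{u_{k-1}}\,b_k .
\end{equation}

(a) Use the polynomials $A'$. By \eqref{append}, $\big|\log|u_k/u_{k-1}|\big|\le2\delta_k$. So $|u_k|^{-2}$ converges uniformly to a continuous positive function $w$, and $d\mu=w\frac{|dz|}{2\pi}$. The number $\ell_{N_k}(S)$ does not involve the later blocks, and it tends to $A^{(k)}(1)$ as $N_k\to\infty$. Choosing the $N_k$ successively large, we get $|\ell_{N_k}(S)|>2^k$. Thus $\HH(S)$ is unbounded.

(b) Use the polynomials $A$. The series of blocks defining $S$ then converges uniformly on $\overline{\mathbb D}$. By \eqref{append},
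\[
\log|u_k|^2=\log|u_{k-1}a_k|^2+\log|1+z^{N_k}g|^2,\qquad g=\frac{\overline{u_{k-1}}\,b_k}{u_{k-1}\overline{a_k}} .
\]
The first term on the right and the function $g$ are continuous and independent of $N_k$. Moreover $\max|g|<1$ and $|g(1)|>\frac34$. Apply $\ell_{N_k}$ and let $N_k\to\infty$. The first term contributes $o(1)$. In the second, the concentration of the Fej\'er kernel allows us to replace $g$ by $g(1)$, and so it contributes $g(1)+o(1)$. We may therefore fix $N_k$ with $|\ell_{N_k}(\log|u_k|^2)|>\frac12$.

Finally, let $n=N_k+\deg A^{(k)}$. The function $\log|u_kD|$ has mean $\sum_{j\ge n}\log\rho_j$, and its positive part is at most $|u_kD-1|$. By \eqref{szego}, its $L^1$ norm tends to $0$ with $\sum_{j\ge n}|\alpha_j|^2\le\sum_{i>k}\delta_i^2$. After fixing $N_k$, we may thus require the later $\delta_i$ to be so small that
\[
\big\|\log w+\log|u_k|^2\big\|_{L^1}<\frac1{4N_k}.
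\]
Then $|\ell_{N_k}(\log w)|>\frac14$ for all $k$. So $\HH(\log w)$ is not compact, and $\log w\notin\VMO$.
\end{proof}

\end{document}
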